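# Reversed charge density waves in pumped chains of hard-core bosons: thermodynamic limit and logarithmic relaxation

Claude

*Autonomous unpublished manuscript*

## Abstract

A short resonant pulse can reverse the charge density wave of strongly interacting hard-core bosons. The effect has been observed numerically on up to 26 sites and conjectured to survive in the thermodynamic limit. We prove that it does, for short pulses and large interaction $V$. The order parameter settles at a negative value, equal at leading order to minus half the density of excited pairs, and stays there at least up to times of order $\sqrt V$. A dressed order parameter keeps the same value up to times of order $V^2$. For generic short pulses, further dressed order parameters outlive every power of $V$. These lifetimes follow from a family of almost conserved staggered charges of the XXZ chain, which we construct explicitly. For every fixed $V>2$, the same charges show that the infinite-temperature autocorrelation of the order parameter decays no faster than $1/\ln^2\tau$.

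## I. Introduction

The melting of a density wave is a standard probe of relaxation in isolated quantum systems. For hard-core bosons with nearest-neighbour repulsion $V$, equivalent to the XXZ chain with anisotropy $V/2$, simulations of the Néel quench show an exponential decay of the order in the gapped regime $V>2$ [1]. Łydżba and Bonča [2] found that a short pulse of frequency $V$ changes this picture. The order parameter becomes negative and stays so for as long as their simulations run. They conjectured that these states exist in the thermodynamic limit, and left open whether the order eventually vanishes.

Several later and earlier results bear on this question. At $V=\infty$ the dynamics is that of the folded XXZ model. This model has charges that break one-site translation symmetry [3,4], a fragmented Hilbert space, and a mapping to free fermions [4,5]. Vuina *et al.* [6] showed that, when dephasing mixes the states of a fragment, the density imbalance can overshoot to a negative value given by its average over the fragment. This is the closest precedent for our mechanism of reversal. Gopalakrishnan and Vasseur [7] studied a different observable, the local transverse spin, in terms of the extrema of a height function. For the gapped chain they argued heuristically that heavy bound states produce a factor $1/\ln^2\tau$ in its autocorrelation.

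In this paper we treat the unitary dynamics of the infinite chain at finite $V$. Theorem 1 gives a hierarchy of staggered order parameters that are conserved for times $V^2,V^4,\dots$ in every two-site periodic state. Theorem 2 establishes the reversed state of Ref. [2] and bounds its lifetime from below. Theorem 3 gives logarithmically slow relaxation at every fixed $V>2$. We use the higher-spin Lax operators that underlie the known quasilocal charges [8], and their classical limit, the carrier of the box-ball system [9]. The new ingredient is a staggered deformation of the Lax operator that preserves its commutation relation up to an exponentially small, explicit error.

## II. Model

We consider the infinite chain

$$
H(\tau)=-\sum_j\big(e^{i\mathcal A(\tau)}c_j^\dagger c_{j+1}+\text{H.c.}\big)+VN,\qquad N=\sum_j n_jn_{j+1},
$$

and write $V=q+q^{-1}$ with $0<q<1$. The initial state has all even sites filled and all odd sites empty. The pulse is

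$$
\mathcal A(\tau)=A\,g(\tau/\sigma)\cos(V\tau+\varphi),\qquad 0\le\tau\le\sigma,
$$

and vanishes afterwards. The envelope $g$ is any continuously differentiable function with $0<g\le1$, for example a Gaussian cut off at a fixed number of widths. With $s_j=2n_j-1$, the order parameter is

$$
\eta=\lim_{L\to\infty}\frac{\langle M\rangle}{L},\qquad M=\sum_{j=1}^L(-1)^js_j ,
$$

so that $\eta(0)=1$. The limit $L\to\infty$ is always taken first. The letters $C$ and $c$ denote positive constants.

To define the dressed order parameters, fix an even capacity $m$. A carrier moves from left to right through an interval $I$ of a particle configuration, starting with load $u=0$. At a filled site the load rises by one, unless $u=m$, which we call an *overflow*. At an empty site it falls by one, unless $u=0$, which we call a *miss*. Set

$$
Q_m(I)=\sum_{\text{misses }j\in I}(-1)^j,\qquad \eta_m=-\lim_{\ell\to\infty}\frac{2}{\ell}\,\big\langle Q_m([1,\ell])\big\rangle .
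$$

In particular, $\eta_0=\eta$.

**Lemma 1.** Changing the initial load changes $Q_m(I)$ by at most one.

*Proof.* Two carriers keep their order until their loads coincide, and agree from then on. Before that, the upper one has no misses and the lower one has no overflows. Successive misses of the lower carrier are then separated by an even number of other sites, so their signs alternate. ∎

Thus $Q_m$ is additive up to an error of one per cut. In any two-site periodic state the limit $\eta_m$ therefore exists, and for even $\ell$,

$$
\Big|\eta_m+\frac2\ell\big\langle Q_m([1,\ell])\big\rangle\Big|\le\frac2\ell. \tag{1}
$$

The quantity $\eta_m$ changes sign under a one-site shift. By Eq. (1), density snapshots of $[1,\ell]$ and $[2,\ell+1]$ have distributions at total variation distance at least $|\eta_m|-2/\ell$. A nonzero $\eta_m$ thus certifies a charge density wave that is visible on blocks of size $O(1/|\eta_m|)$.

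## III. Results: Almost conserved order parameters

**Theorem 1.** Let $V\ge5/2$ and let $m\ge2$ be even. For every two-site periodic state evolving with $\mathcal A=0$,

$$
|\eta_m(\tau)-\eta_m(\tau')|\le C\big(\sqrt q+q^m|\tau-\tau'|\big), \tag{2}
$$

where $C$ is an absolute constant.

We first construct the corresponding charge, for any $V>2$. Apply the gauge transformation $c_j\to(-1)^jc_j$ and drop a multiple of the particle number. The bond Hamiltonian becomes

$$
H_{12}=|10\rangle\langle01|+|01\rangle\langle10|-\tfrac V2\big(|10\rangle\langle10|+|01\rangle\langle01|\big).
$$

Introduce an auxiliary space with basis $|u\rangle$, $u=0,\dots,m$, and let $Z=(-1)^u$. On this space and one site, define

$$
\begin{aligned}
S|u,1\rangle&=b_u|u+1,0\rangle, & S|u+1,0\rangle&=b_u|u,1\rangle,\\
D_-|u,0\rangle&=q^u|u,0\rangle, & D_-|u,1\rangle&=-q^{u+1}|u,1\rangle,\\
D_+|u,0\rangle&=-q^{m+1-u}|u,0\rangle, & D_+|u,1\rangle&=q^{m-u}|u,1\rangle .
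\end{aligned}
$$

Here $b_u^2=(1-q^{2u+2})(1-q^{2m-2u})$, and $S$ annihilates $|0,0\rangle$ and $|m,1\rangle$. With $z=1-q^{m+1}$ and $\gamma=(q^{-1}-q)/2$, put

$$
R=\frac{S+D_-+D_+}{z},\qquad R'=\frac{\gamma s\,(D_--D_+)}{z}.
$$

The operator $R$ is the spin-$m/2$ Lax operator at a unitary point. It fixes $|0,0\rangle$ and $|m,1\rangle$. On each pair $|u,1\rangle,|u+1,0\rangle$ it is the reflection

$$
\begin{pmatrix}-\theta_u&\sqrt{1-\theta_u^2}\\ \sqrt{1-\theta_u^2}&\theta_u\end{pmatrix},\qquad \theta_u=\frac{q^{u+1}-q^{m-u}}{z}.
$$

Hence $R=R^\dagger=R^{-1}$. Since $R'$ is a real scalar on each pair, $G=RR'=R'R$ is Hermitian. The Sutherland relation [10] reads

$$
[H_{12},R_2R_1]=R_2'R_1-R_2R_1'. \tag{3}
$$

Now deform these operators with alternating signs:

$$
R_j\to R_j+\epsilon(-1)^j\delta R_j,\quad R_j'\to R_j'+\epsilon(-1)^j\delta R_j',\qquad \delta R=\frac{ZD_-}{z},\quad \delta R'=\gamma s\,\delta R .
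$$

Appendix A verifies Eq. (3). It also shows that, to first order in $\epsilon$, the left side minus the right side on the bond $(j,j+1)$ equals $\epsilon(-1)^{j+1}E_{j,j+1}$, where

$$
E_{12}=\frac{(1-q^2)\,q^m}{z^2}\,Z\,\big[s_1+s_2+2(c_2^\dagger c_1-c_1^\dagger c_2)\big]. \tag{4}
$$

Let $W_j=R_j\cdots R_1$ and $W=W_L$, and let $\delta W$ be the derivative of $W$ at $\epsilon=0$. The charge is

$$
K=W^\dagger\delta W=\sum_{j=1}^L(-1)^j\,W_{j-1}^\dagger\kappa_jW_{j-1},\qquad \kappa=R\,\delta R .
$$

**Proposition 1.** Let $H_L=\sum_{j<L}H_{j,j+1}$ and $\tilde H=H_L-G_1$. Then

$$
[\tilde H,K]=\sum_{j=1}^{L-1}(-1)^{j+1}\,W_{j-1}^\dagger R_jR_{j+1}E_{j,j+1}W_{j-1}+O(1), \tag{5}
$$

where $O(1)$ denotes an operator whose norm is bounded independently of $L$.

*Proof.* Summing Eq. (3) over the bonds telescopes to $(H_L-G_L)W=W\tilde H$. The same sum for the deformed operators gives

$$
(H_L-G_L)\,\delta W-\delta W\,\tilde H=\sum_j(-1)^{j+1}R_L\cdots R_{j+2}\,E_{j,j+1}\,W_{j-1}+O(1).
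$$

The $O(1)$ term collects the variations of $R$ and $R'$ at the two end sites. Multiply by $W^\dagger$ and use $W^\dagger(H_L-G_L)=\tilde HW^\dagger$. ∎

*Proof of Theorem 1.* For $q\le1/2$, Eqs. (4) and (5) give $\|[\tilde H,K]\|\le Cq^mL+O(1)$.

At $q=0$, the operator $R$ updates the load exactly as the classical carrier does, and $\kappa$ is the projector on a miss, $|0,0\rangle$. Both differ from these limits by at most $Cq$, uniformly in $m$.

Divide the chain into blocks of even length $\ell$. The terms of $K$ in a block $I$ form an operator on $I$ and the auxiliary space, conjugated by the product of all earlier $R_j$. Up to an error $Cq\ell^2$, this operator is $Q_m(I)$ with initial load $u$. By Lemma 1 we may replace it by $Q_m(I)$ with initial load zero, which commutes with the earlier $R_j$. Therefore

$$
\Big\|K-\sum_IQ_m(I)\Big\|\le\frac L\ell\,(1+Cq\ell^2).
$$

Choose $\ell$ of order $q^{-1/2}$. Restrict the state to $[1,L]$, attach any auxiliary state, and evolve with $\tilde H$. By the Lieb–Robinson bound [11], all but a vanishing fraction of the blocks evolve as in the infinite chain when $L\to\infty$. Dividing by $L$ and using Eq. (1) gives Eq. (2). ∎

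## IV. Results: Long-lived reversed states

Let $J_0$ and $J_1$ be Bessel functions, and set

$$
\beta=\int_0^\sigma J_1\big(Ag(\tau/\sigma)\big)\,d\tau .
$$

For $0<A\le3.8$, which includes the value $A=2.5$ of Ref. [2], $\beta$ is a positive multiple of $\sigma$.

**Theorem 2.** Fix $g$ and $0<A\le3.8$. For every sufficiently small $\sigma>0$ there is a number

$$
\eta_*=-\tfrac12\beta^2+O(\sigma^3)<0,
$$

independent of $V$ and $\varphi$, with the following property. For each $\varepsilon>0$ there are $\tau_*$, $c$ and $V_0$ such that, for all $V\ge V_0$:

**(a)** $|\eta(\tau)-\eta_*|\le\varepsilon$ for $\tau_*\le\tau\le c\sqrt V$.

**(b)** $|\eta_2(\tau)-\eta_*|\le\varepsilon$ for $\sigma\le\tau\le cV^2$.

Moreover:

**(c)** For all but countably many such $A$, and then for all but countably many small $\sigma$, there are infinitely many $k$ with the following property. There are $c_k>0$ and $V_k$ such that $(-1)^k\eta_{2k}(\tau)\ge c_k$ for all $V\ge V_k$ and $\sigma\le\tau\le c_kV^{2k}$.

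At leading order, $\beta^2$ is the density of excited pairs. The plateau is therefore approximately $-1/(2V)$ times the absorbed energy per site. Part (c) concerns one fixed pulse: its density wave outlives every power of $V$.

### Averaging

Let $T^{\leftarrow}_\nu$ and $T^{\rightarrow}_\nu$ be the sums of the left and right hops that change $N$ by $\nu=0,\pm1$. Put $T_0=T_0^{\leftarrow}+T_0^{\rightarrow}$. Pass to the interaction picture with respect to $VN$ and use $e^{ia\cos x}=\sum_l i^lJ_l(a)e^{ilx}$. The non-oscillating part of the Hamiltonian is

$$
\bar H(\tau)=-J_0(a)\,T_0-iJ_1(a)\sum_\pm e^{\mp i\varphi}\big(T^{\leftarrow}_\pm-T^{\rightarrow}_\pm\big),
$$

where $a=Ag(\tau/\sigma)$ during the pulse and $a=0$ afterwards. Conjugation by $e^{i\varphi N}$ removes $\varphi$ without affecting diagonal observables. A bar will mark quantities evolved with $\bar H$.

The oscillating part has a time integral $Y$ of size $O(1/V)$ per site. Conjugation by $e^{iY}$ turns the Hamiltonian into $\bar H$ plus a quasilocal term of size $O(1/V)$ per site. This is the first step of the standard high-frequency expansion [12]. The Lieb–Robinson velocity is now independent of $V$, so Duhamel's formula gives

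$$
\big|\langle X\rangle(\tau)-\overline{\langle X\rangle}(\tau)\big|\le C_X\,\frac{(1+\tau)^2}{V} \tag{6}
$$

for every local diagonal observable $X$. By Eq. (1), it follows that $\eta_m(\sigma)\to\bar\eta_m(\sigma)$ as $V\to\infty$. We abbreviate $\bar\eta_m(\sigma)$ to $\bar\eta_m$ and define $\eta_*=\bar\eta_2$.

### Heights

Define heights by $h_j-h_{j-1}=s_j$, with initial values $1$ on even sites and $0$ on odd sites. A hop across $(j,j+1)$ changes only $h_j$, by $\pm2$, so $(-1)^j=-(-1)^{h_j}$ at all times. In these variables $\bar H$ has finite range and the initial state is a product state.

For small $\sigma$, the Dyson series and the Lieb–Robinson bound give two facts about the state at the end of the pulse.

1. The probability of an event involving finitely many heights is a convergent power series in $\sigma$. If the event requires at least $d$ hops, the series has no terms below order $2d$. For events involving one height, the coefficient of $\sigma^l$ is at most $C^l$.
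2. Two events that depend on the heights on opposite sides of a gap of length $r$ have covariance at most $C(C\sigma)^{cr}$.

There is also a symmetry. Particle–hole conjugation, combined with a one-site shift and with $(-1)^N$, preserves $\bar H$ and the initial state. It maps $h\to1-h$.

Fix $k\ge1$. Call a site *high* if $h=k+1$ and *low* if $h=-k$. Let $P_k$ be the density of sites with $h\ge k+1$, which by symmetry is also the density of sites with $h\le-k$. Let $a_k$ be the density of high sites for which the next high or low site is low.

**Lemma 2.** $\bar\eta_{2k}=2(-1)^ka_k+O(P_{k+1})$, uniformly in $k$.

*Proof.* Cut the chain at all sites with $h\notin[-k,k+1]$. These have density $2P_{k+1}$, and by Lemma 1 each cut costs $O(1)$.

On each remaining piece, choose the initial load so that $h-u\in\{-k,1-k\}$. The difference $h-u$ changes only at a miss, where it falls by one, or at an overflow, where it rises by one. It therefore stays in this set.

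Apart from possibly the first one, the misses are then exactly the low sites whose preceding high or low site is high. Each has sign $(-1)^j=-(-1)^k$. ∎

### Proof of (b)

One hop creates a high site for $k=1$, with amplitude of modulus $\beta+O(\sigma^2)$. Hence $P_1=\beta^2/2+O(\sigma^3)$. Three hops are needed to reach height 3, so $P_2=O(\sigma^6)$.

Choose a fixed $r$ for which the covariance in fact 2 is $O(\sigma^3)$. The probability of a high site at the origin together with another high or low site within distance $r$ is $O(\sigma^4)$.

High and low sites occur almost surely beyond $r$, by clustering. By symmetry, the first of them is low with probability $1/2+O(P_1)$. Fact 2 now gives $a_1=P_1/2+O(\sigma^3)$, and Lemma 2 gives

$$
\eta_*=-\beta^2/2+O(\sigma^3).
$$

Theorem 1 with $m=2$ completes the proof of (b).

### Proof of (c)

Reaching height $k+1$ requires $k(k+1)/2$ hops. The unique minimal configuration is a tent, built from left hops only. By fact 1,

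$$
P_k\le C(C\sigma)^{k(k+1)}. \tag{7}
$$

The leading amplitude of the tent is a sum over orderings of these hops, and is an entire function of $A$. For small $A$, an ordering with $l$ hops that change $N$ contributes a common phase times $i^lA^l$ times a positive number. The terms with the smallest $l$ cannot cancel, so this amplitude has only isolated zeros in $A$. Since $P_k$ is analytic in $\sigma$, all $P_k$ are positive once countably many $A$, and then countably many $\sigma$, are excluded.

Put $x_k=\ln(1/P_k)$. If $P_{k+1}\ge P_k/x_k^2$ held for all large $k$, we would have $x_k=O(k\ln k)$, contradicting Eq. (7). Hence there are infinitely many $k$ with

$$
P_{k+1}<P_k/x_k^2. \tag{8}
$$

For such a $k$, assumed large, inspect sites at an odd spacing $r$ equal to a large multiple of $x_k$. A site of the appropriate parity is high with probability $2(P_k-P_{k+1})\ge P_k$, and likewise for low.

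Take two consecutive stretches, each containing $\lceil1/P_k\rceil$ inspected sites of each parity. By repeated use of fact 2, the first has no high site with probability at most $e^{-1}+o(1)$. The same bound holds for the second having no low site. With probability at least $1/5$, the two stretches therefore contain a passage from high to low. This gives $a_k\ge cP_k/x_k$.

Together with Eq. (8) and Lemma 2, this shows that $(-1)^k\bar\eta_{2k}>0$. Theorem 1 with $m=2k$ proves (c).

### Proof of (a)

Appendix B proves that $\bar\eta(\tau)\to\bar\eta_2$ as $\tau\to\infty$. Choose $\tau_*$ beyond which the difference is at most $\varepsilon/2$, and apply Eq. (6). This completes the proof of Theorem 2. ∎

The negative sign thus has a geometric origin. The pulse creates new maxima of the height on odd sites and new minima on even sites, opposite to the original pattern. The dynamics at large $V$ preserves the parities of the extrema that bound the large excursions.

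## V. Results: Logarithmic relaxation

We now fix $V>2$ and set $\mathcal A=0$. Let $\langle X,Y\rangle$ be the normalized trace of $X^\dagger Y$, with norm $\|\cdot\|_2$, and define

$$
\mathcal C(\tau)=\lim_{L\to\infty}\frac{\langle M(\tau),M\rangle}{L},\qquad \bar{\mathcal C}(T)=\frac2T\int_0^T\Big(1-\frac\tau T\Big)\,\mathcal C(\tau)\,d\tau .
$$

The function $\mathcal C(\tau)$ is the linear response of $\eta(\tau)$ to a density wave imprinted on the infinite-temperature state.

**Theorem 3.** For every $V>2$,

$$
\liminf_{T\to\infty}\ \bar{\mathcal C}(T)\,\ln^2T\ \ge\ \mathcal P^4\ln^2q,\qquad \mathcal P=\prod_{i\ge1}\Big(\frac{1-q^{2i}}{1+q^{2i}}\Big)^2 .
$$

In particular, $\mathcal C(\tau)$ decays neither exponentially nor as a power law. The product $\mathcal P$ coincides with Baxter's spontaneous staggered polarization [13].

*Proof.* Appendix C shows that, as $m\to\infty$ at fixed $q$,

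$$
\lim_L\frac{\|K\|_2^2}{L}\sim\frac1{4m^2},\qquad
\lim_L\frac{\langle M,K\rangle}{L}\sim-\frac{\mathcal P^2}{2m^2},\qquad
\limsup_L\frac{\|[\tilde H,K]\|_2}{\sqrt L}\le Cm^2q^m. \tag{9}
$$

We use a finite-time form of Mazur's argument [14]. Let $\bar M$ be the average of $M(\tau)$ over $[0,T]$, evolved with $\tilde H$. The boundary term is irrelevant as $L\to\infty$, so $\|\bar M\|_2^2/L\to\bar{\mathcal C}(T)$. By the Cauchy–Schwarz inequality,

$$
\|\bar M\|_2\,\|K\|_2\ \ge\ |\langle M,K\rangle|-\frac T2\,\|M\|_2\,\|[\tilde H,K]\|_2 .
$$

Take the smallest even $m\ge2$ with $Tm^5q^m\le1$, so that $m\sim\ln T/|\ln q|$. Since $\|M\|_2=\sqrt L$, the last term is $O(Lm^{-3})$. Equation (9) then gives $\bar{\mathcal C}(T)\ge(1-o(1))\,\mathcal P^4/m^2$. ∎

## VI. Concluding remarks

We have shown that the reversed density wave of Ref. [2] exists in the thermodynamic limit, with a lifetime that diverges with $V$. It is associated with the first member of a hierarchy of almost conserved staggered charges.

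The hierarchy also suggests why a weak next-nearest-neighbour hopping shortens the lifetime so strongly in Ref. [2]. The hop $101100101\to100110101$ conserves $N$ but converts a high site into a low one. It can therefore change $Q_2$ even at $V=\infty$. We offer this as an interpretation and have not proved a decay rate.

The results have three limitations:

- Theorem 2 is asymptotic in $V$ and requires short pulses. It does not certify the particular values of $V$ and pulse width simulated in Ref. [2].
- For the undressed order parameter of the pumped state, the proved window ends at order $\sqrt V$. The longer lifetimes concern $\eta_2,\eta_4,\dots$
- Whether $\eta(\tau)$ tends to zero at fixed $V$ remains open. Theorem 3 shows that, in linear response at infinite temperature, any such decay is at most logarithmically fast.

## Appendix A

Here we verify Eqs. (3) and (4). Write $zR=S+D$ and $zR'=D'$, where $D'=D'_-+D'_+$ and $D'_\pm=\mp\gamma sD_\pm$. Let $d_n(u)$ and $d'_n(u)$ be the diagonal elements of $D$ and $D'$ on $|u,n\rangle$, and put $\Delta=V/2$. We sort the terms of Eq. (3) by the change in $u$.

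**Change by two.** Both sides vanish, because $H_{12}$ annihilates $|00\rangle$ and $|11\rangle$.

**Change by one.** The required identity is

$$
[H_{12},D_2S_1+S_2D_1]=D_2'S_1-S_2D_1'. \tag{A1}
$$

Acting on $|11\rangle$ and $|00\rangle$, it amounts to

$$
\begin{aligned}
d_1(u+1)-\Delta d_1(u)&=-d_1'(u), & d_1(u)-\Delta d_1(u+1)&=d_1'(u+1),\\
d_0(u+1)-\Delta d_0(u)&=d_0'(u), & d_0(u)-\Delta d_0(u+1)&=-d_0'(u+1).
\end{aligned}
$$

These hold because $\Delta-q=q^{-1}-\Delta=\gamma$. They hold for $D_-$ and $D_+$ *separately*. The remaining matrix elements follow by transposing and exchanging the two sites.

**No change.** The left side is $z^{-2}(b_u^2-b_{u-1}^2)(n_1-n_2)$, and the right side is $z^{-2}(d_0'd_1-d_0d_1')(n_1-n_2)$. Both brackets equal $(1-q^2)(q^{2u}-q^{2m-2u})$. This proves Eq. (3).

For odd $j$, the first-order error of the deformed relation is

$$
E_{12}=[H_{12},\delta R_2R_1-R_2\delta R_1]-(\delta R_2'R_1-R_2'\delta R_1)+(\delta R_2R_1'-R_2\delta R_1').
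$$

For even $j$ it has the opposite sign. Since $Z$ anticommutes with $S$, the terms containing $S$ equal $Z/z^2$ times the difference of the two sides of Eq. (A1) for $D_-$. They therefore vanish.

In the diagonal terms, the products of two factors $D_-$ cancel, leaving

$$
z^2ZE_{12}=[H_{12},D_{-,2}D_{+,1}-D_{+,2}D_{-,1}]-\gamma(s_1+s_2)(D_{-,2}D_{+,1}+D_{+,2}D_{-,1}).
$$

These mixed products do not depend on $u$. The operator inside the commutator is $(1-q^2)q^m(n_1-n_2)$. The last bracket equals $-2q^{m+1}$ whenever $s_1=s_2$. Using $[H_{12},n_1-n_2]=2(c_2^\dagger c_1-c_1^\dagger c_2)$ gives Eq. (4).

## Appendix B

Here we prove that $\bar\eta(\tau)\to\bar\eta_2$. We use an open chain with frozen end sites, and denote by $\Psi$ the state at the end of the averaged pulse. It then evolves with $-T_0$ for a time $t=\tau-\sigma$.

### Free fermions

Label a bond $1$ (a defect) if its two sites have equal occupation, and $0$ otherwise. The moves of $T_0$ are $100\leftrightarrow001$.

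Parse the bond word from the left into the letters $00$, $1$ and $01$, possibly leaving a final $0$. The moves exchange a letter $00$ with an adjacent letter of another type. Regard $00$ as an empty site and the other letters as fermions $f_x$. In each sector with a fixed sequence of nonempty letters, the Hamiltonian is then $-\sum_x(f_x^\dagger f_{x+1}+\text{H.c.})$, as in Refs. [4,5]. Define

$$
\mu_x=(-1)^{\sum_{y\le x}f_y^\dagger f_y}.
$$

Deleting an empty letter replaces the occupations $101$ by $1$, or $010$ by $0$. This leaves $Q_2$ unchanged, so $Q_2$ is conserved. Deleting the empty letter at $x$ lowers $M$ by $2\mu_x$.

After all such deletions, every interior run of equal occupations has length at least two. Away from the ends, the first two sites of a run cancel in $M$, and its other sites are overflows or misses of the carrier with $m=2$.

The sign $(-1)^{j+u_j}$ flips exactly at overflows and misses, where $u_j$ is even. Hence the staggered counts of overflows and misses are opposite, up to $O(1)$. The reduced configuration therefore has $M=-2Q_2+O(1)$.

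Finally, $\mu_x$ alternates over the occupied $x$. Altogether,

$$
M=-2Q_2+2\sum_x\mu_x+O(1). \tag{B1}
$$

It remains to prove that $\mathcal S(t)=\lim_LL^{-1}\langle\sum_x\mu_x(t)\rangle$ tends to zero.

### A law of large numbers

Let $X$ be a local, number-conserving fermion operator. Let $\hat X_j$ act as $X$ on the letters starting at bond $j$, and as zero if no letter starts there.

Whether a letter starts at $j$ depends on the parity of the run of zeros preceding $j$. The state $\Psi$ is clustering and has a positive density of defects, so this run exceeds length $r$ with a probability that tends to zero as $r\to\infty$. Thus $\hat X_j$ can be approximated in mean square by strictly local operators. Its spatial averages consequently converge in mean square to a constant $\langle\hat X\rangle$.

Put $\lambda=\langle\hat1\rangle\in[1/2,1]$ and $\omega(X)=\langle\hat X\rangle/\lambda$. This defines a translation-invariant fermion state $\omega$.

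The sum of the translates of $X$ over $r$ letters starting at bond $j$ is

$$
\sum_{i\ge j}\hat X_i\,\mathbf 1\big[\text{fewer than }r\text{ letters start in }[j,i)\big].
$$

The indicator commutes with $\hat X_i$. By the convergence just shown for $\hat1$, it can be replaced by $\mathbf 1[i-j<r/\lambda]$, with an error $o(r)$ in norm on $\Psi$. So the average $X_{x,r}$ over $r$ letters starting at $x$ satisfies

$$
\lim_{r\to\infty}\limsup_{L\to\infty}\frac1L\sum_x\big\|\big(X_{x,r}-\omega(X)\big)\Psi\big\|^2=0. \tag{B2}
$$

Here $x$ runs over the letters of each sector. Equation (B2) extends to norm limits of local operators.

### Action of the string

Let $\hat v=2\sin p$ be the one-particle velocity at momentum $p$. For $|v|<2$, let $\alpha_v$ be the automorphism $f(\phi)\mapsto f(\operatorname{sgn}(\hat v-v)\phi)$, where $f(\phi)$ annihilates the orbital $\phi$.

Conjugation by $\mu_x(t)$ acts on orbitals as $\operatorname{sgn}(\hat x+t\hat v-x-\frac12)$. Shift the origin to $y=x-\lfloor vt\rfloor$ and divide the argument by $t$. As $t\to\infty$, it converges to $\hat v-v$ in the strong resolvent sense. Since $\hat v$ has no eigenvalues, its sign converges strongly. Hence, for fixed $r$ and with $L\to\infty$ first,

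$$
\big\|\mu_x(t)\,X_{y,r}-(\alpha_vX)_{y,r}\,\mu_x(t)\big\|\to0 .
$$

Take the expectation in $\Psi$, average over $x$, and apply Eq. (B2) to $X$ and to $(\alpha_vX)^\dagger$. Letting $t\to\infty$ and then $r\to\infty$ gives

$$
\big|\omega(X)-\omega(\alpha_vX)\big|\ \limsup_{t\to\infty}|\mathcal S(t)|=0 .
$$

It therefore suffices to show that $\omega$ is not invariant under all the $\alpha_v$.

### Lack of invariance

Let $\delta$ be the orbital at the origin, and put $Y=f(\delta)f(\hat v\delta)$. Up to a phase, $Y=f_0f_1+f_{-1}f_0$. Thus $Y^\dagger Y$ consists of two terms that count adjacent fermions and two that move an adjacent pair by one site.

Summed over positions, these terms are strictly local in the bond variables. They count the patterns $11$ and $101$, or exchange them with a neighbouring $00$. To first order, the pulse creates the pattern $101$ at every position with an amplitude of modulus $\beta$, and this amplitude is two-site periodic. Hence

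$$
\omega(Y^\dagger Y)=4\beta^2/\lambda+O(\sigma^3),\qquad \rho:=\omega(f_0^\dagger f_0)=O(\sigma^2). \tag{B3}
$$

Suppose that $\omega$ is invariant under every $\alpha_v$. Divide the spectrum of $\hat v$ into $\ell$ intervals, each corresponding to two momentum arcs of length $\pi/\ell$. Let $\phi_a$ and $\phi_a'$ be the components of $\delta$ and $\hat v\delta$ in the $a$-th interval. The $\phi_a$ are orthogonal, with $\|\phi_a\|^2=1/\ell$ and $|\phi_a(x)|\le2/(\pi|x|)$.

Products of the $\alpha_v$ give these components arbitrary signs. Averaging over the signs, and writing $\|X\|_\omega^2=\omega(X^\dagger X)$, we obtain

$$
\omega(Y^\dagger Y)=\Big\|\sum_af(\phi_a)f(\phi_a')\Big\|_\omega^2+\sum_{a<b}\big\|f(\phi_a)f(\phi_b')+f(\phi_b)f(\phi_a')\big\|_\omega^2 .
$$

The first term is $O(\ell^{-2})$, because $f(\phi_a)^2=0$ and $\hat v$ varies by $O(1/\ell)$ on each interval. The second is at most

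$$
2\sum_b\omega\big(f(\phi_b')^\dagger\,\mathcal N\,f(\phi_b')\big),\qquad \mathcal N=\sum_af(\phi_a)^\dagger f(\phi_a).
$$

Split each $\phi_a$ into its parts inside and outside $|x|\le\Gamma\ell$, where $\Gamma$ is a positive integer. The outside parts have total squared norm at most $1/\Gamma$. Therefore

$$
\mathcal N\le\frac2\ell\sum_{|x|\le\Gamma\ell}f_x^\dagger f_x+\frac2\Gamma .
$$

By Eq. (B2), the right side tends to $4\Gamma\rho+2/\Gamma$ in mean square as $\ell\to\infty$. Commuting it past the $f(\phi_b')$ costs $O(1/\ell)$ in total. Sign averaging also gives $\sum_b\|f(\phi_b')\|_\omega^2=\|f(\hat v\delta)\|_\omega^2\le4\rho$. Thus

$$
\omega(Y^\dagger Y)\le8\rho\,(4\Gamma\rho+2/\Gamma).
$$

With $\Gamma=\lceil\rho^{-1/2}\rceil$, this is $O(\sigma^3)$, which contradicts Eq. (B3) for small $\sigma$. Hence $\mathcal S(t)\to0$, and Eq. (B1) proves the claim. ∎

## Appendix C

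Here we prove Eq. (9). Constants may depend on $q$. Let $\operatorname{tr}_j$ be the normalized trace over site $j$, and set

$$
F_u=\theta_u^2,\qquad w_u=\theta_uq^{u+1}/z,\qquad -1\le u\le m .
$$

For a function $\phi(u)$, define $\Pi\phi=\operatorname{tr}_j(R_j\phi R_j)$. Then $\mathsf A=Z(1+\Pi)Z$ acts as

$$
(\mathsf A\chi)_u=\tfrac12(1-F_u)(\chi_u-\chi_{u+1})+\tfrac12(1-F_{u-1})(\chi_u-\chi_{u-1})+(F_u+F_{u-1})\chi_u .
$$

We have $F_{-1}=F_m=1$, and $1-F_u\ge(1-q^2)^2$ for all other $u$. The quadratic form of $\mathsf A$ is therefore at least $\chi_0^2+c\sum_u(\chi_u-\chi_{u+1})^2$. It follows that $\|(1+\Pi)^{-1}\|\le Cm^2$.

We use two observations about sums $\sum_j(-1)^jW_{j-1}^\dagger X_jW_{j-1}$:

- If $X=\phi+R\phi R$, the sum telescopes to $O(1)$.
- If the trace of $X_j$ over its last site vanishes, the terms are mutually orthogonal.

**Commutator.** Let $X=R_jR_{j+1}E_{j,j+1}$. Particle conservation makes $\operatorname{tr}_j\operatorname{tr}_{j+1}X$ a function of $u$, which we write as $(1+\Pi)\phi$. Then $\|\phi\|_2\le Cm^2q^m$, and

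$$
X=(X-\operatorname{tr}_{j+1}X)+\big(\operatorname{tr}_{j+1}X-(1+\Pi)\phi\big)-(R_j\phi R_j-\Pi\phi)+(\phi+R_j\phi R_j).
$$

Each of the first three brackets gives an orthogonal sum, and the last telescopes. With Eq. (5), this proves the third estimate in Eq. (9).

**Reduction of $K$.** We have $\operatorname{tr}_j\kappa_j=\frac12(-1)^u(w_u+w_{u-1})$. Let $\chi$ solve $(\mathsf A\chi)_u=w_u+w_{u-1}$, and put

$$
\tilde\kappa=\kappa-\tfrac12(Z\chi+RZ\chi R).
$$

Replacing $\kappa$ by $\tilde\kappa$ changes $K$ by $O(1)$, and $\operatorname{tr}_j\tilde\kappa_j=0$. Consequently $\|K\|_2^2/L\to\|\tilde\kappa\|_2^2$ and $\langle M,K\rangle/L\to\langle s,\tilde\kappa\rangle$. The matrix elements of $R$ give

$$
\langle s,\tilde\kappa\rangle=\frac1{2(m+1)}\sum_{u=0}^m(-1)^u\big[w_u-w_{u-1}-\chi_u(F_u-F_{u-1})\big]. \tag{C1}
$$

**Solution for $\chi$.** Put $p=q^2$. For $u\le m/2$, both $F_u$ and $w_u$ equal $p^{u+1}+O(q^m)$. For $u\ge m/2$, $w_u=O(q^m)$. Also $F_{m-1-u}=F_u$.

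The homogeneous equation on the half-line is

$$
(1-p^{u+1})\psi_{u+1}+(1-p^u)\psi_{u-1}=(2+p^u+p^{u+1})\psi_u .
$$

Its generating function $\Phi(y)=\sum_u\psi_uy^u$ obeys $(1-y)^2\Phi(y)=(1+y)(1+py)\Phi(py)$. We take the solution

$$
\Phi(y)=\frac{\mathcal P}{2}\prod_{i\ge0}\frac{(1+p^iy)(1+p^{i+1}y)}{(1-p^iy)^2}.
$$

The function $(1-y)^2\Phi(y)$ is analytic for $|y|<1/p$ and equals one at $y=1$. Hence $\psi_u=u+\zeta+O(q^u)$ for some constant $\zeta$.

The trial function

$$
\chi_u^0=\begin{cases}1-\psi_u/(m+2\zeta),&u\le m/2,\\ \psi_{m-u}/(m+2\zeta),&u>m/2,\end{cases}
$$

solves the equation for $\chi$ with residual $O(q^{m/2})$. The bound on $\mathsf A^{-1}$ gives $\chi=\chi^0+O(m^3q^{m/2})$.

**Overlap.** The two halves of the sum in Eq. (C1) contribute equally. Up to exponentially small terms,

$$
\langle s,\tilde\kappa\rangle=-\frac{(1-p)\,\Phi(-p)}{(m+1)(m+2\zeta)}=-\frac{\mathcal P^2}{2(m+1)(m+2\zeta)} .
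$$

**Norm.** The diagonal part of $R\tilde\kappa$ is $Z[(1-\chi)D_--\chi D_+]/z$. It contributes $O(m^{-3})$ to $\|\tilde\kappa\|_2^2$.

The $2m$ off-diagonal elements have moduli $\frac12\sqrt{1-F_u}\,|\chi_u-\chi_{u+1}|$. These are all $O(1/m)$, and are asymptotic to $1/(2m)$ away from the two ends. Dividing the sum of their squares by the dimension $2(m+1)$ gives $\|\tilde\kappa\|_2^2\sim1/(4m^2)$. This proves Eq. (9). ∎
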